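\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\lch}{\mathrm{lch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\tTd}{\widetilde{\mathrm{Td}}}
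\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cofib}{cofib}

\title{Bivariant Grothendieck-Riemann-Roch for derived Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Riemann-Roch transformation on the bivariant K-theory of relatively perfect complexes, for derived Artin stacks with affine stabilizers over an excellent base. It takes values in the motivic bivariant Chow groups of the cyclotomic inertia. It commutes with products, pullbacks, and all tame proper pushforwards, representable or not. On a quasi-smooth morphism it sends the structure sheaf to a Todd class times the virtual class of the inertia. An example shows that the theorem cannot be extended to good moduli space morphisms.
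\end{abstract}

\section{Introduction}

This paper constructs a bivariant Riemann-Roch transformation for derived Artin stacks and computes it on quasi-smooth morphisms. For quasi-projective derived schemes over a smooth base this was done by Lowrey and Sch\"urg \cite{LS}, with values in operational Chow groups. We strengthen their theorem in three ways. First, the objects may be any derived Artin stacks of finite type with affine stabilizers and separated diagonal, over a base that may be singular or of mixed characteristic. Second, pushforward is allowed along every proper morphism whose relative stabilizers are finite and linearly reductive. We call such morphisms \emph{tame proper}; in characteristic zero they are all the proper morphisms. Third, the target is the motivic bivariant theory. Over a field it maps to the operational theory, and it has cycle class maps, which the operational theory lacks \cite{Tot2}.

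To treat non-representable morphisms one replaces a stack $X$ by its cyclotomic inertia $IX=\bigcup_N\Map(B\mu_N,X)$, which is $X$ itself for an algebraic space. A perfect complex on $X$ has a Chern character $\tch$ and a Todd class $\tTd$ on $IX$. If $f$ is quasi-smooth then so is $If$, which therefore has a virtual class $[If]$. Here is one of the resulting formulas. It requires no smoothness, projectivity, or presentation as a quotient.

\begin{proposition}\label{intro-grr}
Let $f:X\to Y$ be tame proper and quasi-smooth, and let $E$ be a perfect complex on $X$. Then, in the motivic cohomology of $IY$,
\[
\tch(f_*E)=(If)_*\bigl(\tch(E)\cdot\tTd(\mT_f)\cdot[If]\bigr).
\]
\end{proposition}

A bivariant theory in the sense of Fulton and MacPherson \cite{FM} attaches a group to each morphism, and has products, pullbacks and pushforwards. Our first theory is the Grothendieck group $K(f)$ of $f$-perfect complexes. Our second is
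\[
H(f)=\prod_{i\in\mZ}H^{2i}\bigl(IX,(If)^!\Lambda(i)\bigr),
\]
computed in motives with coefficients in the field $\Lambda\subset\mathbb C$ generated by the roots of unity. In both theories, pullback is along derived Cartesian squares and pushforward is along tame proper morphisms.

\begin{theorem}\label{main1}
There is a morphism of bivariant theories $\tau:K\to H$ which on identity morphisms is $\tch$.
\end{theorem}

Both theories are oriented along quasi-smooth morphisms, and the orientations compare as follows.

\begin{theorem}\label{main2}
If $f:X\to Y$ is quasi-smooth, then $\tau([\sO_X])=\tTd(\mT_f)\cdot[If]$.
\end{theorem}

We define $\tau$ on affine charts by a local Chern character and then glue. The difficulty is pushforward. Over a singular base, relatively perfect complexes admit no d\'evissage, so Chow's lemma does not reduce the problem to projective morphisms. Nor is a motivic class determined by its action on cycles. We use duality instead. The main ingredient is Proposition~\ref{duality}, whose simplest case reads as follows.

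\begin{proposition}
Let $x:X\to V$ be a proper morphism from a derived algebraic space to an ordinary affine scheme, and let $F$ be $x$-perfect. The functor $x_*(-\otimes F)$ induces a map of motivic spectra $x_*\KGL_\Lambda\to\KGL_\Lambda$ over $V$. Under the adjunction between $x_*$ and $x^!$, this map corresponds to $\tau(F)$.
\end{proposition}

Given this description, compatibility with pushforward is the projection formula. The description is proved by comparing $X$ with an affine chart through the graph of an embedding of the chart. The graph is quasi-smooth however singular $X$ is.

Direct image also preserves coherence for some morphisms that are not proper, such as good moduli space morphisms, and one would like to allow these. This is impossible, whatever pushforward one tries to define on $H$.

\begin{theorem}\label{counter}
Over any field $k$ there is a quasi-smooth stack $X$ with affine diagonal and a projective good moduli space, and a perfect complex $E$ on $X$, such that $\chi(X,E)=1$ while
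\[
\tch(E)\cdot\tTd(\mT_{X/k})\cdot[IX]=0\quad\text{in }H(X\to\Spec k).
\]
\end{theorem}

The closest earlier results, besides \cite{LS}, are those of Khan and To\"en. Khan \cite{Kh}, building on \cite{Deg,DJK}, constructs the motivic bivariant groups and virtual classes that we use. He proves a virtual Riemann-Roch theorem for the G-theory of derived Artin stacks, with values in the Chow groups of the stack itself; it is covariant for representable morphisms. To\"en \cite{To1} uses the inertia to treat non-representable morphisms of Deligne-Mumford stacks, and \cite{To2} treats Artin stacks under further hypotheses. Further cases with finite stabilizers are in \cite{EG,KS,Sch}. Virtual versions for Deligne-Mumford stacks and group actions are in \cite{Ton,RS}, an operational version for torus actions is in \cite{AGP}, and the formula in motivic cohomology for projective local complete intersections of schemes is in \cite{Nav}. Our local formula is modelled on Baum-Fulton-Quart \cite{BFQ}, and our Chern character is To\"en's. Section~\ref{comparison} gives the comparisons.

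\subsection{Notation}
The base $S$ is the spectrum of an excellent ring of finite Krull dimension, for example a field or $\mZ$. A \emph{stack} is a derived algebraic $1$-stack $X$, almost of finite presentation over $S$, whose truncation $\overline X$ is quasi-compact and has affine stabilizers and quasi-compact separated diagonal. Schemes are derived and satisfy the same finiteness conditions. We call $X$ \emph{discrete} if $X=\overline X$. A \emph{nil-immersion} is a surjective closed immersion. Fiber products and functors are derived, and quasi-coherent complexes are indexed homologically. We put $\zeta_N=e^{2\pi i/N}\in\Lambda$. The product of bivariant classes $c$ over $f$ and $d$ over $g$ is the class $c\cdot d$ over $g\circ f$.

\section{Derived stacks and cyclotomic inertia}

A morphism $f$ is quasi-smooth if $\mL_f$ is perfect of Tor-amplitude at most $1$. Its dual is $\mT_f$. Quasi-smooth morphisms and tame proper morphisms are stable under composition and base change. We call a stack \emph{tame} if it is separated over $S$ and its stabilizers are finite and linearly reductive \cite{AOV}.

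\subsection{Fixed stacks}

Fix a \emph{level} $N\geq1$, and write $\mu=\mu_N$ and $\zeta=\zeta_N$. A \emph{$\mu$-stack} is a stack with a morphism to $B\mu$, and morphisms of $\mu$-stacks are taken over $B\mu$. We call a $\mu$-stack \emph{affine} if it is affine over $B\mu$, that is, of the form $[W/\mu]$ with $W$ an affine scheme. Let $t$ be the tautological line bundle on $B\mu$. For a multiple $M$ of $N$, let $X_M$ be the base change of $X$ along the morphism $B\mu_M\to B\mu_N$ given by the $(M/N)$-th power.

The \emph{fixed stack} $X^\mu$ is the derived stack of sections of $X\to B\mu$. Its truncation is algebraic, with affine stabilizers and separated diagonal \cite[Theorem 1.3]{HR2}. Over a discrete scheme, a point of $X^\mu$ is a point $x$ of $X\times_{B\mu}S$ together with a homomorphism $\mu\to\Aut_X(x)$ splitting $\Aut_X(x)\to\mu$. These splittings form a closed subspace of a Weil restriction along the finite flat scheme $\mu$, so $X^\mu$ is quasi-compact.

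The pullback of a complex $E$ along the universal section $X^\mu\times B\mu\to X$ decomposes as $\bigoplus_{j\in\mZ/N}E_j\boxtimes t^j$. The deformation theory of mapping stacks \cite[\S5.1]{HLP} gives
\begin{equation}\label{cot}
\mL_{f^\mu}=(\mL_f)_0,
\end{equation}
and $X^\mu$ is a stack by the representability criterion of \cite[Appendix C]{TV}. If $X=[W/\mu]$ is affine, then $X^\mu$ is an affine scheme whose truncation is the fixed scheme of $\overline W$.

\begin{lemma}\label{fix}
\begin{enumerate}
\item The functor $X\mapsto X^\mu$ preserves fiber products, closed immersions, smooth morphisms and quasi-smooth morphisms.
\item The morphism $X^{\mu_N}\to(X_M)^{\mu_M}$ is an open and closed immersion. It is an isomorphism if $X\to B\mu_N$ is representable.
\item If $f:X\to Y$ is tame proper, so is $f^\mu$. If $e$ is a common multiple of the orders of the relative stabilizers and $Ne$ divides $M$, then the preimage of $Y^{\mu_N}$ in $(X_M)^{\mu_M}$ lies in $(X_{Ne})^{\mu_{Ne}}$.
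\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and (\ref{cot}).

In (2) the morphism is \'etale by (\ref{cot}), so we may pass to truncations. It is then the inclusion of the locus where $\mu_M\to\Aut_X(x)$ kills the kernel of $\mu_M\to\mu_N$. This locus is closed because $\Aut_X(x)$ is separated. A homomorphism from a diagonalizable group that is trivial modulo a square-zero ideal lands in an additive group, and so is trivial. Thus the locus contains its infinitesimal neighborhoods and is open. In the representable case $\Aut_X(x)\subset\mu_N$, and the locus is everything.

For (3) we may assume $Y=V\times B\mu$ with $V$ discrete and affine. Then $X$ is tame, and it suffices to show that $X^\mu\to X\times_{B\mu}S$ is finite. So let $G$ be a finite group scheme with linearly reductive fibers. The space of homomorphisms $\mu\to G$ is affine of finite type, and we check the valuative criterion. Over a discrete valuation ring, let $G'\subset G$ be the closure of the image of a homomorphism given on the generic fiber. Then $G'$ is finite, flat and commutative, with linearly reductive fibers. Its Cartier dual is therefore \'etale, and the dual homomorphism to $\mZ/N$ extends over the ring.

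Finally, a homomorphism $\mu_M\to\Aut_X(x)$ lying over $Y^{\mu_N}$ has image of order dividing $Ne$. Hence it factors through $\mu_{Ne}$.
\end{proof}

An integer $e$ as in (3) exists, because the relative inertia is finite over a noetherian stack.

\subsection{The inertia}

For a stack $X$ put
\[
I_NX=(X\times B\mu_N)^{\mu_N}=\Map(B\mu_N,X),\qquad IX=\bigcup_NI_NX.
\]
This is the derived form of the cyclotomic inertia of \cite{AGV}. By Lemma~\ref{fix}, each $I_NX$ is open and closed in $IX$, and $I$ preserves fiber products, quasi-smooth morphisms and tame proper morphisms. If $X$ is tame, then $IX=I_NX$ for sufficiently divisible $N$.

\section{Bivariant K-theory and bivariant motivic Chow}

\subsection{Bivariant K-theory}

Let $f:X\to Y$. A complex on $X$ is \emph{$f$-perfect} if it is almost perfect and has finite Tor-amplitude over $Y$. These conditions are smooth-local on $X$ and $Y$. Let $\Perf(f)$ be the category of such complexes and $K(f)$ its Grothendieck group. The product is $F\cdot G=F\otimes f^*G$, and pullback and pushforward are inverse and direct image.

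A tame proper morphism $p$ has finite cohomological dimension. Thus $p_*$ preserves almost perfect complexes and satisfies base change and the projection formula. It follows that $p_*$ preserves relative perfection, and the bivariant identities hold as in \cite[\S4.1]{LS}. The category $\Perf(\mathrm{id}_X)$ is $\Perf(X)$. If $f$ is quasi-smooth, then $\sO_X$ is $f$-perfect.

\subsection{Bivariant motivic Chow}

Let $\DM(X)$ be the category of Beilinson motives with coefficients in $\Lambda$ \cite{CD}, extended to derived stacks as in \cite[Appendix A]{Kh}. We use the six operations and these standard properties: invariance under nil-immersions, localization, purity for smooth morphisms, descent for smooth surjections and for finite surjections, and the isomorphism $p_!\cong p_*$ for tame proper $p$. We write $\one\langle i\rangle=\Lambda(i)[2i]$, and $H^j(U,\sG)$ for the cohomology of the pullback of $\sG$ to $U$.

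On schemes, $\KGL$ represents homotopy K-theory $\KH$ \cite{Cis}. The Chern character identifies the ring $\K=\KGL_\Lambda$ with $\bigoplus_i\one\langle i\rangle$ \cite[\S14.2]{CD}. For a scheme $U$, the group $H^p(U,\Lambda(i))$ vanishes if $i<0$ or $p>i+\dim U$ (see \cite{BEM}), so this sum is also a product. Define
\[
A(f)=H^0(X,f^!\K)=\prod_iH^0(X,f^!\one\langle i\rangle).
\]
These are the bivariant Chow groups of \cite{Kh}, completed and with coefficients in $\Lambda$. They form a bivariant theory with pushforward along tame proper morphisms. The theory is commutative: if $f$ and $g$ have the same target, $c\in A(f)$ and $d\in A(g)$, then $g^*c\cdot d=f^*d\cdot c$, since both are the external product. For a closed immersion, $A(f)$ is cohomology with supports.

A quasi-smooth morphism has a virtual class $[f]\in A(f)$. These classes are multiplicative and stable under base change. For smooth $f$ the class induces the purity isomorphism, and for the zero section of a vector bundle it is the Thom class \cite{Kh}.

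The theory in the introduction is
\[
H(f)=A(If)=\varprojlim_NA(I_Nf).
\]
It inherits the bivariant identities from $A$. Most of our work takes place at one level, in the bivariant theory $f\mapsto A(f^\mu)$ on $\mu$-stacks. There we write $v^*$ and $p_*$ for pullback along $v^\mu$ and pushforward along $p^\mu$.

\subsection{The Todd class and the orientation}

For a perfect complex $E$ on a $\mu$-stack $X$, define classes in $A(\mathrm{id}_{X^\mu})$ by
\[
\tch(E)=\sum_j\zeta^j\ch(E_j),\qquad
\tTd(E)=\Td(E_0)\prod_{j\neq0}\prod_{x}(1-\zeta^{-j}e^{-x})^{-1},
\]
where $x$ runs over the Chern roots of $E_j$. The second expression is the constant $\prod_{j\ne0}(1-\zeta^{-j})^{-\mathrm{rk}E_j}$ times a universal power series, with constant term $1$, in the classes $\ch_m(E_j)$ for $m\geq1$. So it makes sense for perfect complexes, and it is invertible and multiplicative. For a quasi-smooth morphism $h$ of $\mu$-stacks put
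\[
\nu(h)=\tTd(\mT_h)\cdot[h^\mu]\in A(h^\mu).
\]
These classes are multiplicative and stable under base change. All three constructions are compatible with change of level, since $\zeta_M^{M/N}=\zeta_N$. Applied to the $\mu_N$-stacks $X\times B\mu_N$, they give the classes on $IX$ used in the introduction.

\subsection{Admissible squares and tests}

\begin{definition}
A commutative square of $\mu$-stacks
\[
\xymatrix{X'\ar[r]^u\ar[d]_{f'}&X\ar[d]^f\\Y'\ar[r]^v&Y}
\]
is \emph{admissible} if $h:X'\to X\times_YY'$ is quasi-smooth. We write it as $\sigma:f'\to f$. For $F\in K(f)$ and $c\in A(f^\mu)$ put
\[
\sigma^*F=[\sO_{X'}]\cdot v^*F=u^*F\in K(f'),\qquad
\sigma^*c=\nu(h)\cdot v^*c\in A(f'^\mu).
\]
A \emph{test} of $f$ is an admissible square in which $X'$ and $Y'$ are affine $\mu$-stacks. A test is \emph{smooth} if $v$ and $h$ are smooth. It is \emph{closed} if $f'$ is a closed immersion and $Y'=V\times B\mu$ for a discrete affine scheme $V$.
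\end{definition}

\begin{lemma}\label{formal}
The following hold in both theories.
\begin{enumerate}
\item Admissible squares compose, and $(\sigma\sigma')^*=\sigma'^*\sigma^*$.
\item If admissible squares $\sigma_1:f'\to f$ and $\sigma_2:g'\to g$ paste to $\sigma:g'f'\to gf$, then $\sigma$ is admissible and $\sigma^*(c\cdot d)=\sigma_1^*c\cdot\sigma_2^*d$.
\item Let $\sigma:g'\to g$ be admissible. Let $p$ be a tame proper morphism to the source of $g$, and $p'$ its base change to the source of $g'$. Then $\sigma':g'p'\to gp$ is admissible and $\sigma^*p_*=p'_*\sigma'^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the orientations are multiplicative and stable under base change. Part (3) follows from the base change and projection axioms of a bivariant theory. In (2), after a base change, $g$ and $g'$ have the same target. Let $h$ and $k$ be the quasi-smooth morphisms belonging to $\sigma_1$ and $\sigma_2$. By commutativity,
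\[
\sigma^*(c\cdot d)=\nu(h)\cdot f^*\nu(k)\cdot c\cdot d=\nu(h)\cdot k^*c\cdot\nu(k)\cdot d=\sigma_1^*c\cdot\sigma_2^*d.
\]
The computation in K-theory is the same.
\end{proof}

By a \emph{representation} $R$ we mean a finite direct sum of powers of $t$. Its total space over a $\mu$-stack $Y$ is written $\pi:Y_R\to Y$. Choosing homogeneous generators, we can factor any morphism $f:X\to Y$ of affine $\mu$-stacks as a closed immersion $i:X\to Y_R$ followed by $\pi$. The square $\gamma:i\to f$ with $u=\mathrm{id}$ and $v=\pi$ is admissible, because $h$ is a section of $X_R\to X$. Commutativity gives
\begin{equation}\label{graph}
\gamma^*c\cdot\nu(\pi)=c\qquad\text{for }c\in A(f^\mu).
\end{equation}

\begin{proposition}\label{tests}
Let $f:X\to Y$ be a morphism of $\mu$-stacks.
\begin{enumerate}
\item Let $\Sigma$ be a family of smooth tests such that every morphism from an affine scheme to $X^\mu$ lifts to $X'^\mu$ for some member. A class in $A(f^\mu)$ killed by every member of $\Sigma$ is zero. The family of all smooth tests has this lifting property.
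\item A class killed by every closed test is zero.
\item Suppose given $a_\sigma\in A(f'^\mu)$ for every test $\sigma:f'\to f$, with $a_{\sigma\sigma'}=\sigma'^*a_\sigma$ for every test $\sigma'$ of $f'$. Then there is a unique $c\in A(f^\mu)$ with $\sigma^*c=a_\sigma$ for all $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\sG=(f^\mu)^!\K$. For a test $\sigma$, compose the base change map along $v^\mu$ with the Gysin transformation $(h^\mu)^*\to(h^\mu)^!$ defined by $\nu(h)$. This gives
\[
\rho_\sigma:H^0(X'^\mu,\sG)\longrightarrow A(f'^\mu),\qquad\text{with }\ \sigma^*c=\rho_\sigma(c|_{X'^\mu}).
\]
As in Lemma~\ref{formal}(1), these maps carry restriction of cohomology classes to the operations $\sigma'^*$. For a smooth test, $\rho_\sigma$ is bijective by smooth base change and purity. The first assertion of (1) now follows from Proposition~\ref{limit}.

A morphism from an affine scheme $U$ to $X^\mu$ is a morphism of $\mu$-stacks $U\times B\mu\to X$. By Lemma~\ref{eqfactor}, factor $U\times B\mu\to Y$ through an affine $Y'$ smooth over $Y$. Then factor $U\times B\mu\to X\times_YY'$ through an affine $X'$ smooth over $X\times_YY'$. This is a smooth test to which $U$ lifts, which finishes (1).

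For (2), take a smooth test and factor it through a closed immersion $i:X'\to Y'_R$. By (\ref{graph}), passing to $i$ is injective on classes. Now base change along $V\times B\mu\to Y'_R$, where $V$ is the truncation of $(Y'_R)^\mu$. This changes the fixed schemes by nil-immersions and produces a closed test. So (2) follows from (1).

For (3), let $U$ be an affine scheme smooth over $X^\mu$. Lift it to a smooth test $\sigma$ and put $c_U=\rho_\sigma^{-1}(a_\sigma)|_U$. Given two such lifts, lift $U$ to a smooth test of $X'_1\times_XX'_2\to Y'_1\times_YY'_2$. This test refines both, so $c_U$ is independent of the choice. The classes $c_U$ are therefore compatible, and by Proposition~\ref{limit} they come from a unique $c$. We have $\sigma^*c=a_\sigma$ for smooth $\sigma$.

It remains to see that any test $f'\to f$ factors through a smooth one. Factor $Y'\to Y$ through an affine $Y''$ smooth over $Y$, and $X'\to X\times_YY''$ through an affine $X''$ smooth over $X\times_YY''$. Then $X'\to X''\times_{Y''}Y'$ is a morphism from a quasi-smooth stack to a smooth stack over $X\times_YY'$. It is therefore quasi-smooth, as required.
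\end{proof}

\section{$\tch$ and the local Chern character}

\subsection{The Chern character of a tame stack}

For any stack $Z$, restriction to smooth affine charts gives a map $\KH(Z)\to R\Gamma(Z,\K)$. Composing it with the functors $E\mapsto E_j$ and summing with coefficients $\zeta^j$ lifts $\tch$ to a natural map of spectra. The next statement is a form of To\"en's decomposition \cite{To1} for homotopy K-theory. Its proof follows the localization method of Thomason \cite{Th}.

\begin{proposition}\label{toen}
For every tame stack $T$, the map $\tch:\KH(T)\otimes\Lambda\to R\Gamma(IT,\K)$ is an equivalence.
\end{proposition}

\begin{proof}
On tame stacks, $\KH$ satisfies Nisnevich descent and is invariant under nil-immersions, including derived ones \cite{HK,KR}. So we may assume that $T$ is discrete.

We also use transfers. Let $q:T'\to T$ be flat, proper and representable. If $[q_*\sO]$ acts invertibly, then $\KH\otimes\Lambda$ satisfies descent along $q$. Indeed, pushforward along $q$ and its base changes contracts the augmented \v Cech complex of each homotopy group. The same holds for a summand cut out by an idempotent of $K_0(T)\otimes\Lambda$ on which $[q_*\sO]$ acts invertibly.

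Nisnevich descent and finite \'etale transfers show that the source satisfies \'etale descent on the coarse space of $T$. So does the target. By \cite[Theorem 3.2]{AOV} we may thus assume that $T$ is the quotient of an affine scheme by a finite flat linearly reductive group. Then $T$ has a vector bundle on which all stabilizers act faithfully. Let $q$ be its flag bundle. The source satisfies descent along $q$ since $q_*\sO=\sO$, and the target does since $Iq$ is smooth and surjective. The terms of the \v Cech nerve have diagonalizable geometric stabilizers, as these are linearly reductive and triangular. We localize once more on the coarse space, taking the group in \cite[Theorem 3.2]{AOV} to be a lift of the stabilizer, as in the proof of that theorem. This reduces us to $T=[W/D]$, with $W$ affine and $D$ finite diagonalizable.

Let $N$ be a multiple of the order of $D$. The group algebra over $\Lambda$ of the character group of $D$ is a product of copies of $\Lambda$, indexed by the homomorphisms $\phi:\mu_N\to D$. At $\phi$, a character $\chi$ takes the value $\chi(\phi)=\zeta^j$, where $\phi^*\chi=t^j$. This algebra acts on both sides, and the $\phi$-factor of the target is the cohomology of the part $[W^\phi/D]$ of the truncation of $IT$. We treat one factor at a time.

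The ideal of $W^\phi$ is generated by homogeneous functions whose degrees $\chi$ satisfy $\chi(\phi)\neq1$. If $i$ is the derived zero locus of such a function, then $i_*i^*$ and $i^*i_*$ both act on $\KH$ as multiplication by $1-\chi$. This is invertible on the $\phi$-factor. Repeating this and using nil-invariance, we may replace $W$ by $W^\phi$.

Now $\Perf(T)$ is the direct sum of its weight subcategories for $\phi$. Multiplication by $\zeta^j$ in weight $j$ is an automorphism of $\KH(T)\otimes\Lambda$ that carries the $\phi$-factor to the factor of the trivial homomorphism. The map $\tch$ on the $\phi$-factor is this automorphism followed by the canonical map to $R\Gamma(T,\K)$. On the trivial factor the regular representation acts invertibly, so that factor satisfies descent along $W\to T$. So does $R\Gamma(-,\K)$. The terms of the \v Cech nerve are affine schemes. There the other factors vanish, since torsion line bundles have class $1$ in rational K-theory, and the canonical map is an equivalence.
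\end{proof}

\subsection{Functors and classes as maps of motives}\label{maps}

Let $V$ be a discrete affine scheme and $x:X\to V\times B\mu$ a tame proper morphism. The presheaf $U\mapsto\KH(X\times_VU)\otimes\Lambda$ on smooth $V$-schemes is represented by a $\K$-module in $\DM(V)$. This module is the motivic realization of the $\Perf(V)$-linear category $\Perf(X)$, in the sense of Blanc-Robalo-To\"en-Vezzosi \cite[\S3.2]{BRTV}. The realization is functorial for $\Perf(V)$-linear functors and sends localization sequences to cofiber sequences.

Let $\sM(X)$ be the summand on which $t$ acts by $\zeta$, and put $\sN(X)=x^\mu_*\K$. Then $\tch$ defines a $\K$-linear map $\sM(X)\to\sN(X)$, compatible with pullback in $X$ and in $V$. It vanishes on the other summands.

Call $X$ \emph{saturated} if $X^{\mu_N}=(X_M)^{\mu_M}$ for all multiples $M$ of $N$. This property is stable under base change in $V$. By Lemma~\ref{fix} it holds when $x$ is representable, and in general it holds for $X_{Ne}$.

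\begin{corollary}\label{sat}
If $X$ is saturated, then $\tch:\sM(X)\to\sN(X)$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $J\subset IX$ be the open and closed locus where $\tch(t)=\zeta$. Proposition~\ref{toen}, applied to $X\times_VU$ for affine $U$, identifies $\sM(X)$ with the direct image of $\K$ from $J$. Since $X$ is saturated, $X^\mu\to J$ is a $\mu$-torsor. The stabilizers of $J$ surject onto $\mu$, so this torsor is bijective on geometric points.

Push $\K$ forward from both stacks to the coarse space of $\overline J$. By proper base change, we may compare the results on geometric fibers. Both fibers are nilpotent thickenings of classifying stacks of finite group schemes, and so have the rational motive of a point.
\end{proof}

Let $f:X\to Y$ be a morphism between saturated stacks that are tame proper over $V\times B\mu$. Then $f$ is tame proper. For $F\in\Perf(f)$, the functor $f_*(-\otimes F)$ induces
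\[
\Phi_F:\sM(X)\to\sM(Y).
\]
A class $c\in A(f^\mu)$ is a $\K$-linear map $f^\mu_*\K\to\K$, and so induces
\[
\Psi_c:\sN(X)\to\sN(Y).
\]
Both constructions commute with base change. The projection formula and the definitions of the bivariant operations give
\begin{equation}\label{rules}
\Phi_{F\cdot G}=\Phi_G\Phi_F,\qquad\Phi_{p_*F}=\Phi_F\,p^*,\qquad
\Psi_{c\cdot d}=\Psi_d\Psi_c,\qquad\Psi_{p_*c}=\Psi_c\,p^*.
\end{equation}

When $Y=V\times B\mu$ we have $\sN(Y)=\K$, and $c\mapsto\Psi_c$ is a bijection onto the $\K$-linear maps $\sN(X)\to\K$. By Corollary~\ref{sat} there is then a unique class $\delta(F)\in A(x^\mu)$ with
\[
\tch\circ\Phi_F=\Psi_{\delta(F)}\circ\tch.
\]
It commutes with base change in $V$, by proper base change for $x^\mu$. For a morphism $p:X'\to X$ of saturated stacks tame proper over $V\times B\mu$, and $F\in\Perf(xp)$, the rules (\ref{rules}) give
\begin{equation}\label{deltapush}
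\delta(p_*F)=p_*\delta(F).
\end{equation}

\subsection{The local Chern character}

Let $i:X\to Y$ be a closed immersion of affine $\mu$-stacks and $F\in\Perf(i)$. Each $(i_*F)_j$ is a perfect complex on $Y^\mu$ supported on $X^\mu$, and so has a Chern character with supports. Define
\[
\lch(F)=\sum_j\zeta^j\,\ch^{Y^\mu}_{X^\mu}\bigl((i_*F)_j\bigr)\in A(i^\mu).
\]
This class is additive in $F$ and commutes with base change.

\begin{lemma}\label{lch}
\begin{enumerate}
\item If $Y=V\times B\mu$ with $V$ discrete, then $\lch(F)=\delta(F)$.
\item For composable closed immersions, $\lch(F\cdot G)=\lch(F)\cdot\lch(G)$.
\item If $i$ is the derived zero locus of a section of a vector bundle, then $\lch(\sO_X)=\nu(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $k=i^\mu$. The functors $E\mapsto(i_*(E\otimes F))_j$ take values in the category of perfect complexes on $V$ supported on $X^\mu$. The realization of that category is $k_*k^!\K$. Hence $\tch\circ\Phi_F$ factors through a $\K$-linear map
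\[
k_*\K\cong\sM(X)\longrightarrow k_*k^!\K.
\]
Since $k_*$ is fully faithful, this map comes from a class in $H^0(X^\mu,k^!\K)$, which is $\delta(F)$. That class is the image of the unit $\tch(\sO_X)$, which is $\lch(F)$.

(2) Let the immersions be $X\to Y\to Z$, and let $V$ be the truncation of $Z^\mu$. Base change along $V\times B\mu\to Z$ changes the three fixed schemes by nil-immersions. So we may assume $Z=V\times B\mu$. The direct image of $F$ is a perfect complex on $Y$ supported on $X$. It defines a class in $H^0_{X^\mu}(V,\sM(Y))$. Apply to this class the identity $\tch\circ\Phi_G=\Psi_{\lch(G)}\circ\tch$ from (1). The left side gives $\lch(F\cdot G)$ and the right side gives $\lch(F)\cdot\lch(G)$.

(3) By base change we may take $i$ to be the zero section of a vector bundle $E$. The fixed scheme of $E$ is the total space of $E_0$. There the Koszul complex has the class of the Koszul complex of $E_0$ times $\prod_{j\neq0}\lambda_{-1}(E_j^\vee\boxtimes t^{-j})$. The Chern character of the first factor is $\Td(E_0)^{-1}$ times the Thom class, by the usual comparison of Thom classes \cite{Deg}. So $\lch(\sO_X)=\tTd(E)^{-1}\cdot[i^\mu]=\nu(i)$.
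\end{proof}

\section{$\tau$: construction and compatibilities}

\subsection{The local case}

\begin{proposition}\label{local}
For morphisms $f$ of affine $\mu$-stacks there are homomorphisms $\ell:K(f)\to A(f^\mu)$ that agree with $\lch$ on closed immersions, commute with pullbacks and products, and satisfy $\ell(\sO)=\nu(f)$ for quasi-smooth $f$.
\end{proposition}

\begin{proof}
Factor $f:X\to Y$ as $\pi\circ i$, with $i:X\to Y_R$ a closed immersion. An $f$-perfect complex $F$ is $i$-perfect, because the square $i\to f$ is admissible. Put
\[
\ell(F)=\lch(F)\cdot\nu(\pi).
\]

\emph{Independence.} Two embeddings are dominated by their product, so it suffices to compare $i$ with a lift $i':X\to Y_{R\oplus R'}$. Homogeneous functions on $X$ extend to $Y_R$. Hence $i'=s\circ i$ for a section $s$ of $\pi':Y_{R\oplus R'}\to Y_R$. This section is a derived zero locus, so by Lemma~\ref{lch} the local Chern character for $i'$ is $\lch(F)\cdot\nu(s)$. Since $\nu(s)\cdot\nu(\pi')=1$, the two definitions agree.

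\emph{Pullbacks and products.} Compatibility with pullback follows by pulling back the factorization. Given also $g:Y\to Z$ and $G\in\Perf(g)$, choose a closed immersion $Y\to Z_{R'}$. Let $\pi':Z_{R'}\to Z$ and $\pi'':Z_{R\oplus R'}\to Z_{R'}$ be the projections. Using $X\to Y_R\to Z_{R\oplus R'}$, Lemma~\ref{lch}(2) and commutativity, we get
\[
\ell(F\cdot G)=\lch(F)\cdot\pi''^*\lch(G)\cdot\nu(\pi'')\cdot\nu(\pi')
=\lch(F)\cdot\nu(\pi)\cdot\lch(G)\cdot\nu(\pi')=\ell(F)\cdot\ell(G).
\]

\emph{The orientation.} The formula $\ell(\sO)=\nu(f)$ holds for the projections $Y_R\to Y$, for derived zero loci, and for open and closed immersions. It is preserved by composition. We show that every quasi-smooth $f$ is a composite of such morphisms.

Let $C$ be the conormal bundle of a closed immersion $X\to Y_R$. Let $X'\to X$ be the vector bundle whose relative cotangent bundle is the pullback of $C$. Its zero section is a derived zero locus, so it suffices to treat $X'\to Y$. In $K_0(X')$ we have $[\mL_{X'/Y}]=[R^\vee]$. The conormal bundle of a closed immersion $X'\to Y_{R'}$ therefore has class $[R'^\vee]-[R^\vee]$.

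Vector bundles on an affine $\mu$-stack are projective and are summands of representations. So, after enlarging $R'$, this conormal bundle is itself a representation. Lift a homogeneous basis of it to homogeneous functions on $Y_{R'}$ equipped with nullhomotopies on $X'$. The resulting closed immersion of $X'$ into their derived zero locus has vanishing cotangent complex. It is thus an open and closed immersion.
\end{proof}

\subsection{Local to global}

\begin{theorem}\label{global}
The maps $\ell$ extend uniquely to all morphisms of $\mu$-stacks in such a way that $\ell(\sigma^*F)=\sigma^*\ell(F)$ for every admissible square. The extension commutes with pullbacks, products and change of level. It is $\tch$ on identity morphisms, and $\ell(\sO)=\nu(f)$ for quasi-smooth $f$.
\end{theorem}

\begin{proof}
Let $F\in K(f)$. By Proposition~\ref{local}, the classes $a_\sigma=\ell(\sigma^*F)$ satisfy the hypothesis of Proposition~\ref{tests}(3). We define $\ell(F)$ to be the resulting class. A test followed by an admissible square is a test, so $\ell$ commutes with all admissible squares, and in particular with pullbacks.

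For the identity of $X$, the smooth tests with $X'=Y'$ satisfy the hypothesis of Proposition~\ref{tests}(1), by Lemma~\ref{eqfactor}. On these tests $\ell=\tch$, so the same holds on $X$. If $f:X\to Y$ is quasi-smooth, the square $f\to\mathrm{id}_Y$ is admissible. Applying it to $\sO_Y$ gives $\ell(\sO_X)=\nu(f)$.

Let $f:X\to Y$ and $g:Y\to Z$. Choose successively affine $\mu$-stacks $Z'$, $Y'$ and $X'$ that are smooth over $Z$, $Y\times_ZZ'$ and $X\times_YY'$. They give smooth tests of $g$, $f$ and $gf$. By Lemma~\ref{formal}(2) and Proposition~\ref{local}, the last test kills $\ell(F\cdot G)-\ell(F)\cdot\ell(G)$. By Lemma~\ref{eqfactor}, tests of this form satisfy the hypothesis of Proposition~\ref{tests}(1). So the difference is zero.

Finally, the base change of a test to level $M$ is a test with the same fixed schemes and the same classes $\lch$ and $\nu$. The class of level $M$ therefore restricts to the class of level $N$.
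\end{proof}

\begin{definition}
For a morphism $f$ of stacks and $F\in K(f)$, let $\tau(F)\in H(f)$ be the class whose component in $A(I_Nf)$ is obtained by applying $\ell$ to the pullback of $F$ to $f\times B\mu_N$.
\end{definition}

Theorem~\ref{global} proves Theorem~\ref{main2}, and all of Theorem~\ref{main1} except compatibility with pushforward. The component of level $1$ involves no roots of unity and is defined over $\mQ$.

\subsection{Duality and pushforward}

\begin{proposition}\label{duality}
Let $V$ be a discrete affine scheme, and let $x:X\to V\times B\mu$ be tame proper with $X$ saturated. Then $\ell(F)=\delta(F)$ for every $F\in\Perf(x)$.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ be a morphism between saturated stacks that are tame proper over $V\times B\mu$, with structure morphisms $x$ and $y$. Call $f$ \emph{good} if
\[
\tch\circ\Phi_F=\Psi_{\ell(F)}\circ\tch\qquad\text{for all }F\in\Perf(f).
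\]
We must show that structure morphisms are good. There are two reductions.

\emph{(a) Suppose that $f$ is representable. If its base change $X'\to V'\times B\mu$ is good over $V'$ for every discrete affine $V'\to Y^\mu$, then $f$ is good.}

By Corollary~\ref{sat}, the difference of the two sides is a $\K$-linear map $\sN(X)\to\sN(Y)$. Let $q:X^\mu\times_VY^\mu\to Y^\mu$ be the projection. By the projection formula and proper base change, such maps form the group
\[
\Hom(x^\mu_*\one,y^\mu_*\K)=\Hom(q_*\one,\K)=A(q).
\]
By Lemma~\ref{factor}, an affine scheme over $X^\mu\times_VY^\mu$ lifts to $X^\mu\times_VU$ for some affine $U$ smooth over $Y^\mu$. By Proposition~\ref{limit}, it thus suffices to show that the class vanishes after base change to each $V'=\overline U$.

Write $g:V'\to V$. This base change amounts to composing with the restriction $\sN(Y)\to g_*\K$. Since $\Phi$, $\Psi$, $\tch$ and $\ell$ commute with base change, the composite is the pullback $\sM(X)\to g_*\sM(X')$ followed by the corresponding difference for $X'\to V'\times B\mu$. That difference is zero by hypothesis.

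\emph{(b) Suppose that, for every closed test $X'\to V'\times B\mu$ of $x$, the morphism $h:X'\to X\times_VV'$ is good over $V'$. Then $x$ is good.}

Let $\sigma$ be such a test and let $F'$ be the pullback of $F$ to $X\times_VV'$. Then $\Phi_{\sigma^*F}=\Phi_{F'}\Phi_{\sO_{X'}}$. Since $h$ is good and quasi-smooth, Theorem~\ref{global} gives $\tch\circ\Phi_{\sO_{X'}}=\Psi_{\nu(h)}\circ\tch$. Hence
\[
\delta(\sigma^*F)=\nu(h)\cdot\delta(F')=\sigma^*\delta(F).
\]
By Lemma~\ref{lch}(1), we also have $\delta(\sigma^*F)=\ell(\sigma^*F)=\sigma^*\ell(F)$. Proposition~\ref{tests}(2) now gives $\delta(F)=\ell(F)$.

We apply each reduction twice. Closed immersions into $V\times B\mu$ are good by Lemma~\ref{lch}(1), so all closed immersions are good by (a). If $x$ is representable, its diagonal is a closed immersion, and so is every morphism $h$ in (b). Thus representable structure morphisms are good, and by (a) all representable morphisms are good. For arbitrary $x$, the morphisms $h$ in (b) are representable, because $X'\to V'\times B\mu$ is. So $x$ is good.
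\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $p:X\to Y$ be tame proper, let $g:Y\to Z$, and let $F\in\Perf(gp)$. We compare $\tau(p_*F)$ with $(Ip)_*\tau(F)$ over $I_NY$. By Proposition~\ref{tests}(2) it suffices to do so on a closed test $Y'\to V\times B\mu_N$ of $g\times B\mu_N$.

Put $X'=X\times_YY'$ and pass to level $M=Ne$, with $e$ as in Lemma~\ref{fix}(3) for $p$. The fixed scheme of $Y'$ does not change. The stack $X'_M$ is tame proper over $V\times B\mu_M$ and saturated, and its fixed stack is $Y'^{\mu_N}\times_{IY}IX$. Let $p':X'_M\to Y'_M$ be the projection and $F'$ the pullback of $F$ to $X'_M$.

By Theorem~\ref{global} and Lemma~\ref{formal}(3), the test takes our two classes to $\ell(p'_*F')$ and $p'_*\ell(F')$. These are equal by Proposition~\ref{duality} and (\ref{deltapush}).
\end{proof}

\section{Applications}

\subsection{Grothendieck-Riemann-Roch}

We begin with the cohomological formula.

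\begin{corollary}
Let $f:X\to Y$ be tame proper, $F\in\Perf(f)$ and $E\in\Perf(X)$. Then, in the motivic cohomology of $IY$,
\[
\tch\bigl(f_*(E\otimes F)\bigr)=(If)_*\bigl(\tch(E)\cdot\tau(F)\bigr).
\]
\end{corollary}

\begin{proof}
Apply $\tau$ to the class $f_*(E\cdot F)\in K(\mathrm{id}_Y)$.
\end{proof}

One may take $F=\sO_X$ whenever $f$ has finite Tor-amplitude. If $f$ is quasi-smooth, Theorem~\ref{main2} then gives Proposition~\ref{intro-grr}.

The homological formulas concern structure morphisms. Write $\tau_X$ for $\tau$ on $K(X\to S)$, which is the Grothendieck group of coherent sheaves when $S$ is regular. If $X$ is quasi-smooth over $S$, write $[IX]$ for the virtual class of $IX\to S$.

\begin{corollary}\label{homological}
Let $f:X\to Y$ be a morphism of stacks.
\begin{enumerate}
\item If $f$ is quasi-smooth and $G\in K(Y\to S)$, then $\tau_X(f^*G)=\tTd(\mT_f)\cdot[If]\cdot\tau_Y(G)$.
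\item Suppose that $X$ and $Y$ are quasi-smooth over $S$, that $f$ is tame proper, and that $E$ and $f_*E$ are perfect. Then
\[
\tch(f_*E)\cdot\tTd(\mT_{Y/S})\cdot[IY]=(If)_*\bigl(\tch(E)\cdot\tTd(\mT_{X/S})\cdot[IX]\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply $\tau$ to $f^*G=[\sO_X]\cdot G$. In (2), Theorem~\ref{main2} and compatibility with products identify the two sides with $\tau_Y(f_*E)$ and $(If)_*\tau_X(E)$.
\end{proof}

For example, the $n$-th power map of $[\mA^1/\mG_m]$ is tame proper, and it is not representable if $n>1$. Let $y$ be the class of the origin in the target. For $E=\sO$, the component of (2) on $I_1Y=Y$ is the identity
\[
\frac{y}{1-e^{-y}}=\sum_{\xi^n=1}\frac{y/n}{1-\xi e^{-y/n}}.
\]

\subsection{Limits of the theorem}

Tameness is needed already to define pushforward in K-theory. If $G$ is a finite group scheme over a field that is not linearly reductive, then direct image from $BG$ does not preserve bounded complexes. Good moduli space morphisms have no such defect, but for them the formula fails.

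\begin{proof}[Proof of Theorem~\ref{counter}]
Let $S=\Spec k$ and $D=\mP^1\times B\mG_m$. Let $h$ be the first Chern class of $\sO(1)$, and $u$ that of the tautological line bundle. Let $\alpha$ be the automorphism of $D$ over $\mP^1$ that tensors a line bundle with $\sO(1)$. Then $\alpha^*h=h$ and $\alpha^*u=u+h$.

Let $C$ be the nodal curve obtained from $\mP^1$ by identifying $0$ and $\infty$. Let $\widetilde C\to C$ be the $\mZ$-torsor whose total space is an infinite chain of projective lines. Put
\[
X=(\widetilde C\times D)/\mZ,
\]
where the generator acts on $D$ by $\alpha$. \'Etale locally on $C$, this stack is $C\times D$. So $X$ is a $\mG_m$-gerbe over $C\times\mP^1$. It is quasi-smooth with affine diagonal, and $C\times\mP^1$ is its good moduli space.

One link of the chain gives a finite morphism $\mP^1\times D\to X$. Let $n_a:D\to X$ be its restriction to a rational point $a\in\mP^1$. The pushforward $n_{a*}$ on Chow groups is independent of $a$, since rational points of $\mP^1$ have the same class. By construction $n_\infty=n_0\circ\alpha^{\pm1}$. Hence
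\[
n_{0*}(u\cdot[D])=n_{\infty*}(u\cdot[D])=n_{0*}\bigl((u\mp h)\cdot[D]\bigr),
\]
and so $n_{a*}(h\cdot[D])=0$ for every $a$.

Let $b:B\mG_m\to X$ be the fiber of the gerbe over the smooth point $(1,1)$. Then $b_*[B\mG_m]=n_{1*}(h\cdot[D])=0$. The complex $E=b_*\sO$ is perfect, and $\chi(X,E)=1$.

The truncations of $IX$ and $IB\mG_m$ are disjoint unions of copies of $X$ and $B\mG_m$, indexed by the same set, and $Ib$ is $b$ on each copy. The stack $IB\mG_m$ is smooth, and $\mT_{B\mG_m}=\sO[1]$ has Todd class $1$. Theorems~\ref{main1} and \ref{main2} give
\[
\tch(E)\cdot\tTd(\mT_{X/k})\cdot[IX]=\tau_X(E)=(Ib)_*[IB\mG_m]=0.\qedhere
\]
\end{proof}

\subsection{Comparison with earlier results}\label{comparison}

Here $S$ is the spectrum of a field.

\subsubsection{Comparison with Lowrey-Sch\"urg}
Restrict to quasi-projective derived schemes. Then $IX=X$, the map $\tau$ is defined over $\mQ$, and the rational group of a structure morphism is the usual rational Chow group. Through pullback and product, a motivic bivariant class acts on the Chow groups of all base changes, and so defines an operational class.

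The maps $\tau_X$ agree with those of Baum-Fulton-MacPherson \cite[Chapter 18]{Ful}. Indeed, both are covariant, and they agree on structure sheaves of regular varieties. By de Jong's alterations, the direct images of these sheaves span rational G-theory. For $F\in K(f)$, the operational class of $\tau(F)$ is determined by the rule $\tau_V(G)\mapsto\tau_{X\times_YV}(F\cdot G)$, because $\tau_V$ is rationally surjective. The transformation of \cite{LS} obeys the same rule. It is therefore the operational image of ours.

\subsubsection{Comparison with Khan}
The Riemann-Roch map of \cite{Kh} extends that of Baum-Fulton-MacPherson, and for smooth pullbacks it satisfies the level $1$ part of Corollary~\ref{homological}(1). By Proposition~\ref{limit}, on $G_0(X)$ it is the component of $\tau_X$ on $I_1X=X$. That component alone is not covariant, even for $BG\to S$ with $G$ a nontrivial finite group. Khan's theorem also covers higher G-theory and arbitrary stabilizers, which we do not treat.

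\subsubsection{Comparison with To\"en}
For complex Deligne-Mumford stacks, the truncation of $IX$ is the usual inertia stack. In the smooth case Corollary~\ref{homological}(2) is the formula of \cite{To1}. For quasi-smooth $X$ and $Y=S$ it is a virtual Kawasaki formula, as in \cite{Ton}. Larsen \cite[\S1]{Lar} notes the lack of a reference for pullback along regular embeddings of singular Deligne-Mumford stacks. Corollary~\ref{homological}(1) includes that case.

\appendix
\section{Support material for affine charts}

\begin{lemma}\label{factor}
Every morphism from an affine scheme $T$ to a stack $Y$ factors through an affine scheme $U$ that is smooth over $Y$.
\end{lemma}

\begin{proof}
We may assume that $T$ and $Y$ are discrete. Indeed, an affine scheme smooth over $\overline Y$ extends to one smooth over $Y$, and a lift of $\overline T$ extends to $T$. In both cases the obstructions along the Postnikov towers lie in higher coherent cohomology of affine schemes.

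Choose $a_0:\sO^r\to\mL_{T/Y}$ surjective on $H_0$. We construct square-zero extensions $T=T_0\subset T_1\subset\cdots$ over $Y$, with maps $a_m:\sO^r\to\mL_{T_m/Y}$ surjective on $H_0$. We use the deformation theory of \cite{Ols}. Put $J_m=H_1(\cofib a_m)$, and let $T_{m+1}$ be the extension classified by
\[
\mL_{T_m/Y}\to\cofib a_m\to J_m[1].
\]
The fiber $P_m$ of this composite receives a map from $\sO^r$ with $2$-connective cofiber. The map $\mL_{T_{m+1}/Y}|_{T_m}\to\mL_{T_m/Y}$ factors through a map to $P_m$ that is bijective on $H_0$. Thus $\Omega_{T_{m+1}/Y}|_{T_m}=\sO^r$, and the conormal sequence is
\begin{equation}\label{conormal}
0\to H_1(\mL_{T_m/Y})\to J_m\to\sO^r\to\Omega_{T_m/Y}\to0.
\end{equation}
Lifting the basis defines $a_{m+1}$.

For $n>m$, let $\mathfrak a$ be the ideal of $T_m$ in $T_n$. The exact sequence
\[
H_1(\mL_{T_m/Y})\to\mathfrak a/\mathfrak a^2\to\Omega_{T_n/Y}|_{T_m}
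\]
maps to (\ref{conormal}). On the last term the map is a surjection onto $\sO^r$ from a module with $r$ generators, so it is bijective. It follows that the surjection $\mathfrak a/\mathfrak a^2\to J_m$ is injective. Hence $T_m$ is cut out in $T_n$ by the $2^m$-th power of the ideal of $T$. The $T_m$ are therefore infinitesimal neighborhoods of $T$ in the spectrum $\widehat T$ of a complete noetherian ring. This ring is quasi-excellent by Gabber's theorem \cite{KSh}. By \cite[Corollary 1.5]{HR2}, the morphisms $T_m\to Y$ come from a morphism $\widehat T\to Y$.

Let $W\subset W'$ be a square-zero extension of discrete affine schemes over $Y$, with ideal $J$, and let $W\to T_m$ be a $Y$-morphism. The obstruction to extending $W\to T_{m+1}$ to $W'$ comes from $\Ext^1(P_m|_W,J)$, which is zero. So $\widehat T\to Y$ is formally versal along $T$. Artin algebraization for pairs \cite[Theorems 1.1 and 2.3]{AHHR} now gives an affine scheme of finite type, containing $T$ as a closed subscheme, and an extension of $T\to Y$ to it that is smooth near $T$. Take for $U$ a principal open neighborhood of $T$ in the smooth locus.
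\end{proof}

Since $Y$ is of finite type, the lemma also holds for discrete affine $T$ that are not of finite type.

\begin{lemma}\label{eqfactor}
Every morphism from an affine $\mu$-stack $[T/\mu]$ to a $\mu$-stack $X$ factors through an affine $\mu$-stack that is smooth over $X$.
\end{lemma}

\begin{proof}
Put $X_0=X\times_{B\mu}S$, and let $q:X_0\to X$ be the projection, which is finite and flat. Factor $T\to X_0$ through an affine scheme $U$ smooth over $X_0$. The Weil restriction of $U$ along $q$ is smooth, separated and representable over $X$. By adjunction it receives $[T/\mu]$. Write it as $[W/\mu]$.

The morphism $W\to X_0$ is representable and separated, and it factors through the counit $W\to U$. So $W$ is a separated algebraic space. If $X_0$ is itself a separated algebraic space, then $U\to X_0$ is affine. In that case $W\to X_0$ and $W\to U$ are affine, and $W$ is an affine scheme. Applying the construction twice proves the lemma.
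\end{proof}

\begin{lemma}\label{vanish}
Let $f:Y\to Z$ be a morphism of stacks. There is an integer $n_0$ such that $H^*(T,f^!\one\langle n\rangle)=0$ for all $n<n_0$ and all stacks $T$ smooth over $Y$.
\end{lemma}

\begin{proof}
By smooth descent and purity, at the cost of a bounded shift in $n$, we may assume that $f$ is a closed immersion of discrete affine schemes. The assertion is local on $T$. So we may assume that $T=Y\times_ZT'$ for a scheme $T'$ smooth over $Z$. The group is then $H^*_T(T',\one\langle n\rangle)$, which vanishes for $n<0$.
\end{proof}

The last proposition combines Lemma~\ref{factor} with Totaro's approximation of classifying stacks \cite{Tot1} and Jouanolou's device.

\begin{proposition}\label{limit}
Let $f:Y\to Z$ be a morphism of stacks. Restriction gives a bijection
\[
H^0(Y,f^!\K)\longrightarrow\varprojlim_UH^0(U,f^!\K),
\]
where the limit is over the affine schemes smooth over $Y$ and all $Y$-morphisms between them.
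\end{proposition}

\begin{proof}
We may assume that $Y$ is discrete, and treat each factor $f^!\one\langle i\rangle$ separately. A \emph{chart} will mean an affine scheme smooth over $Y$. Consider the following conditions on $\sG\in\DM(Y)$, required for every $j$.
\begin{itemize}
\item[(I)] For some chart $U$, the map $H^j(Y,\sG)\to H^j(U,\sG)$ is injective.
\item[(II)] Every chart $U$ maps to a chart $U^+$ such that the image of $H^j(U^+,\sG)$ in $H^j(U,\sG)$ comes from $H^j(Y,\sG)$.
\end{itemize}
Together they imply the desired bijection for $\sG$. Indeed, take a compatible family and a chart $U_0$ as in (I). By (II), the value of the family on $U\sqcup U_0$ is the restriction of a class on $Y$, and by (I) this class does not depend on $U$.

\emph{Extensions.} Let $\sG'\to\sG\to\sG''$ be a cofiber sequence whose outer terms satisfy (I) and (II). Since charts can be enlarged by disjoint unions, we may impose several requirements on one chart.

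For (I), choose $U_1$ satisfying (I) for $H^j(\sG')$. Choose $U_1\to U_2$ satisfying (II) for $H^{j-1}(\sG'')$, with $U_2$ satisfying (I) for $H^j(\sG'')$. A class $c\in H^j(Y,\sG)$ that vanishes on $U_2$ comes from some $c'\in H^j(Y,\sG')$, and $c'|_{U_2}$ is a boundary. Then $c'|_{U_1}$ is the boundary of a class from $Y$. So $c'$ is a boundary and $c=0$.

For (II), choose $U\to U_1$ satisfying (II) for $H^j(\sG')$, with $U_1$ satisfying (I) for $H^{j+1}(\sG')$. Choose $U_1\to U_2$ satisfying (II) for $H^j(\sG'')$. Let $c\in H^j(U_2,\sG)$. Its image in $H^j(U_1,\sG'')$ comes from a class on $Y$. The boundary of that class vanishes on $U_1$ and is therefore zero, so the class lifts to some $d\in H^j(Y,\sG)$. Then $c|_{U_1}-d|_{U_1}$ comes from $H^j(U_1,\sG')$, and its restriction to $U$ comes from $Y$.

\emph{Strata.} By \cite[Proposition 2.6]{HR1}, $Y$ has a finite stratification by locally closed substacks $e:Y'\to Y$, each quasi-affine over some $B\mathrm{GL}_r$. By localization it suffices to verify (I) and (II) for $\sG=e_*\sG'$, where $\sG'=(fe)^!\one\langle i\rangle$. For a chart $U$ put $U'=U\times_YY'$, so that $H^j(U,\sG)=H^j(U',\sG')$.

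Let $E$ be the given bundle of rank $r$ on $Y'$. The locus of surjections in the vector bundle $\Hom(\sO^m,E)$ is quasi-affine over a Grassmannian. By Jouanolou's device, there is an affine scheme $Q$ that is an affine space bundle over this locus. The non-surjective maps are stratified by rank, with strata smooth over $Y'$ and of codimension at least $m-r+1$. Take $m$ large. Purity, Lemma~\ref{vanish} and homotopy invariance then show that
\begin{equation}\label{acyclic}
H^*(T,\sG')\xrightarrow{\ \sim\ }H^*(T\times_{Y'}Q,\sG')\qquad\text{for all }T\text{ smooth over }Y'.
\end{equation}
By Lemma~\ref{factor}, $Q\to Y$ factors through a chart. By (\ref{acyclic}) with $T=Y'$, that chart satisfies (I).

For (II), let $U$ be a chart. The scheme $U'\times_{Y'}Q$ is quasi-affine, so there is an affine scheme $P$ that is an affine space bundle over it. Glue $P\times\mA^1$ to $U\sqcup Q$, using $P\to U$ at $0$ and $P\to Q$ at $1$. The result is affine, and it is a pushout in quasi-separated algebraic stacks \cite[Theorem 1.8]{AHHR}. So it maps to $Y$, and by Lemma~\ref{factor} this morphism factors through a chart $U^+$.

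Let $c\in H^j(U^+,\sG)$. By (\ref{acyclic}), $c|_Q=d|_Q$ for some $d\in H^j(Y',\sG')$. The two morphisms $P\to(U^+)'$ are $\mA^1$-homotopic over $Y'$. Hence $c|_{U'}$ and $d|_{U'}$ have the same pullback to $P$. By (\ref{acyclic}) with $T=U'$, they are equal.
\end{proof}

\end{document}
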